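# Deciding Finite Expected Run-Time for Nested Probabilistic Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that positive almost-sure termination is decidable for a class of probabilistic programs that is closed under sequential composition and nesting. These programs combine counted loops, loops driven by random walks, probabilistic choice, and updates that add a polynomial to a variable. Our algorithm determines whether the expected run-time is infinite on some input, finite but super-exponential, or at most exponential. In the last case it computes the expected run-time up to a constant factor. No invariants have to be supplied. We also prove that adding resets, demonic choice, or a test on the data makes the problem undecidable.

## 1 Introduction

A probabilistic program is *positively almost-surely terminating* (PAST) if its expected run-time is finite. Kaminski, Katoen, Matheja and Olmedo [14] introduced the $\mathsf{wp}$-style calculus $\mathsf{ert}$ for proving and refuting this property. Its rules for loops are sound and complete, but each application needs an invariant that has to be guessed. This cannot be automated in general: PAST is $\Sigma^0_2$-complete on a given input and $\Pi^0_3$-complete on all inputs [13].

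Even for simple loops there is a further obstacle, pointed out in [14]: PAST does not compose. Let $\mathtt{coin}_q\{B\}$ execute $B$ and then repeat with probability $q$. Each of the programs

$$C_1\colon\ \mathtt{coin}_{1/2}\{x \mathrel{+}= x\}\qquad\qquad C_2\colon\ \mathtt{for}\ x\ \{\mathtt{skip}\}$$

is PAST, but $C_1;C_2$ is not. A decision procedure for single loops therefore does not yield one for two consecutive loops. One has to know which moments of the state the rest of the program needs. It may need a particular joint moment, an exponential moment, or all moments of a variable, and every loop transforms these needs.

We solve this problem for *accumulating programs*, in which data variables are only ever increased. Loops may be nested to any depth, and the bound of a loop may depend polynomially on data produced by other loops. Our results are the following.

- **Decidability.** PAST is decidable for accumulating programs, on a given input and on all inputs. If the expected run-time is at most exponential, we compute an exponential polynomial that matches it up to a constant factor on large inputs. In particular, expected polynomial time is decidable (Theorem 3).
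- **Limits.** With resets, PAST becomes $\Sigma^0_2$-complete, which is as hard as for arbitrary programs. This holds even if the expected run-time remains monotone in the input (Theorem 4). Demonic choice also makes PAST undecidable (Theorem 5).

The method is a finite abstraction of the continuations of $\mathsf{ert}$ that loses no information about finiteness. The abstraction must be exact, because finiteness depends on comparisons between algebraic numbers, and equality can fall on either side.

The result concerns this class only. It does not cover guards that read the data or probabilities that depend on the state, as in the coupon collector of [14]. We give no complexity bound.

**Related work.** Expected termination times can be analyzed for probabilistic pushdown automata [10] and for programs with one counter [9, 8]. Decision procedures for single loops are due to Giesl, Giesl and Hark [12] and to Meyer and Giesl [17]. Winkler and Kovács [23] give a sufficient condition for polynomial random walks. Moments of certain single loops have computable closed forms [2, 19], and our matrices extend this use of monomials to nested loops. Cost analyzers such as [20, 1] handle nested loops but are incomplete. To our knowledge, no earlier decidable class allows arbitrary nesting together with loop bounds that depend polynomially on random data.

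For non-probabilistic loop programs, Ben-Amram, Jones and Kristiansen [5] decide polynomial growth, and Ben-Amram and Hamilton [4] compute tight bounds. Polynomial growth remains decidable there when resets are added [3]. The idea of detecting fast growth by cycles in the data flow comes from this line of work; see also [16]. We also use the acceleration technique of Karp and Miller [15]. Our reductions use Turakainen's normalization [22], the squaring encoding of Post's problem (see [6]), and the feedback construction of Blondel and Tsitsiklis [7].

**Organization of the paper.** Section 2 defines the language. Section 3 introduces the abstraction, and Section 4 computes it for loops. Section 5 derives the decision procedure, and Section 6 proves the undecidability results. Section 7 contains case studies, and Section 8 concludes. Two proofs about matrices are in the appendix.

## 2 Accumulating Probabilistic Programs

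The variables $x_1,\dots,x_n$ range over $\mathbb N$. *Accumulating programs* are given by the grammar

$$C ::= \mathtt{skip}\ \mid\ x_i \mathrel{+}= e\ \mid\ C;C\ \mid\ \{C\}\,[p]\,\{C\}\ \mid\ \mathtt{for}\ e\ \{C\}\ \mid\ \mathtt{walk}_\mu\{C\}.$$

Here $e$ is a polynomial with coefficients in $\mathbb N$, and $p\in(0,1)$ is rational. The distribution $\mu$ is rational, has finite support in $\{-1,0,1,\dots\}$, and satisfies $0<\mu(-1)<1$. With a private counter $i$, the two loops abbreviate

$$\begin{aligned}
\mathtt{for}\ e\ \{B\}&\colon\quad i:=e;\ \mathtt{while}\,(i>0)\,\{B;\ i:=i-1\},\\
\mathtt{walk}_\mu\{B\}&\colon\quad i:=1;\ \mathtt{while}\,(i>0)\,\{B;\ i:\approx i+\mu\}.
\end{aligned}$$

The body may modify the variables of $e$. The loop $\mathtt{coin}_q$ is the walk with $\mu(0)=q$ and $\mu(-1)=1-q$. A random walk started at level $e$ is $\mathtt{for}\ e\ \{\mathtt{walk}_\mu\{B\}\}$.

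Let $T_\mu\ge1$ be the number of iterations of $\mathtt{walk}_\mu$. For $f\colon\mathbb N^n\to[0,\infty]$, the expected value of $f$ after a program is given by the following table.

| $C$ | $\mathsf{wp}[C]f$ |
|---|---|
| $\mathtt{skip}$ | $f$ |
| $x_i\mathrel{+}=e$ | $f[x_i/x_i+e]$ |
| $C_1;C_2$ | $\mathsf{wp}[C_1]\,\mathsf{wp}[C_2]f$ |
| $\{C_1\}[p]\{C_2\}$ | $p\,\mathsf{wp}[C_1]f+(1-p)\,\mathsf{wp}[C_2]f$ |
| $\mathtt{for}\ e\ \{B\}$ | $x\mapsto(\mathsf{wp}[B]^{e(x)}f)(x)$ |
| $\mathtt{walk}_\mu\{B\}$ | $\sum_t\Pr(T_\mu=t)\,\mathsf{wp}[B]^tf$ |

If $\mu$ has positive mean, the walk diverges with positive probability, and we define the last entry to be $\infty$.

By [14, Theorem 2], $\mathsf{ert}[C](\mathbf 0)$ is the expected number of executed assignments, guard evaluations and $\mathtt{skip}$ statements. We add a variable $\mathit{clk}$ and insert $\mathit{clk}\mathrel{+}=1$ for each such step. The resulting program $\hat C$ is accumulating, and

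$$\mathsf{wp}[\hat C]\,\mathit{clk}=\mathit{clk}+\mathsf{ert}[C](\mathbf 0).\tag{1}$$

**Lemma 1 (Moments of iteration counts).** *Let $\mu$ have mean at most $0$, and put $R_\mu=1/\inf_{z>0}\sum_d\mu(d)z^d$. For $\lambda\ge1$ and $d\in\mathbb N$, the expectation $\mathsf E[\lambda^{T_\mu}T_\mu^d]$ is finite exactly in the following two cases:*

1. *$\lambda<R_\mu$;*
2. *$\lambda=R_\mu$, $d=0$, and $\mu$ has a positive step.*

*Proof.* Without a positive step, $T_\mu$ is geometric and $R_\mu=1/\mu(0)$. Otherwise the infimum is attained at some $z_0$, and $\tilde\mu(d)=R_\mu\,\mu(d)z_0^d$ is a distribution with mean zero. A path from $1$ to $0$ has displacement $-1$, so $\Pr(T_\mu=t)=z_0R_\mu^{-t}\Pr(T_{\tilde\mu}=t)$. The claim follows because $T_{\tilde\mu}$ is almost surely finite and has infinite mean. ∎

A program is *normal* if every $\mathtt{for}$-bound is non-constant, no update adds the zero polynomial, and every walk has mean at most $0$. The *multiplier* of a subcommand of $C$ is the product of the bounds of the $\mathtt{for}$-loops of $C$ that enclose it. The *load* of an update $x_i\mathrel{+}=e$ is $e$ times its multiplier.

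A state is *positive* if all its coordinates are at least $1$. A function is *monotone* if it is non-decreasing in each coordinate. We write $g\lesssim f$ if there are $c>0$ and $N$ such that $f(x)\ge c\,g(x)$ whenever all coordinates of $x$ are at least $N$.

**Lemma 2 (Basic properties).** *Let $f,g$ be monotone.*

1. *The function $\mathsf{wp}[C]f$ is monotone, and $\mathsf{wp}[C](fg)\ge g\cdot\mathsf{wp}[C]f$. In particular, $\mathsf{wp}[C]g\ge g$. If $g\lesssim f$, then $\mathsf{wp}[C]g\lesssim\mathsf{wp}[C]f$, with the same $c$ and $N$.*
2. *If $C$ contains an update of $x_i$ with load $\ell$, there is $c>0$ such that $\mathsf{wp}[C]^tx_i\ge x_i+c\,t\,\ell$ for all $t$.*
3. *If $C$ is normal and $C'$ is a subcommand, there is $c>0$ such that $\mathsf{wp}[C]f\ge c\,\mathsf{wp}[C']f$ on positive states.*

*Proof.* (1) No variable ever decreases, which gives the inequalities. Monotonicity follows by structural induction. For a $\mathtt{for}$-loop, note that $\mathsf{wp}[B]^tf$ is monotone in both the state and $t$.

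(2) The case $t=1$ implies the general case, since $\mathsf{wp}[C]\ell\ge\ell$. We prove the case $t=1$ by structural induction. It is immediate for the update itself. Sequencing preserves it by (1), and a choice multiplies $c$ by $p$ or $1-p$. A walk runs its body at least once. For a $\mathtt{for}$-loop, apply the general case to the body with $t=e(x)$.

(3) Use the same induction. On a positive state every loop runs at least once. ∎

In Sections 3 and 4 all programs are normal, and all functions are monotone functions on positive states.

## 3 A Calculus of Growth Descriptors

**Definition 1 (Descriptors).** A *shape* is a formal product $u=\prod_ix_i^{k_i}s_i^{x_i}$, written $x^ks^x$. Its *degrees* $k_i$ lie in $\mathbb N\cup\{\omega\}$, and its *bases* $s_i\ge1$ are real algebraic numbers. An *instance* of $u$ replaces each $\omega$ by a natural number. The instance $u^{(j)}$ replaces each $\omega$ by $j$.

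A *descriptor* $D=(F,U)$ consists of a set $F$ of *frozen* variables and a finite non-empty set $U$ of shapes. Its *probes* are the instances of the shapes in $U$ and the functions $\lambda^{x_i}$ with $x_i\in F$ and $\lambda\ge1$.

The class $\mathcal H(D)$ consists of the functions $f$ with the following property: for every $b$ there are $c,j$ such that

$$f(x)\le c\sum_{u\in U}u^{(j)}(x)\qquad\text{whenever }x_i\le b\text{ for all }x_i\in F.$$

We say that $D$ *describes* $f$ if $f\in\mathcal H(D)$ and $m\lesssim f$ for every probe $m$. The symbol $\top$ describes every function that is infinite at some state.

Intuitively, degree $\omega$ says that all moments of a variable are needed. A frozen variable has to be bounded.

Besides $\mathsf{wp}[C]$ we use three operators. Below, $T$ is an additional variable and $e$ is non-constant:

$$\mathsf{It}_Bf(x,T)=(\mathsf{wp}[B]^Tf)(x),\qquad \mathsf{Sub}_{y,e}f=f[y/e],\qquad \mathsf{Av}_\mu g(x)=\mathsf E[g(x,T_\mu)].$$

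In these terms,

$$\mathsf{wp}[\mathtt{for}\ e\ \{B\}]=\mathsf{Sub}_{T,e}\circ\mathsf{It}_B,\qquad \mathsf{wp}[\mathtt{walk}_\mu\{B\}]=\mathsf{Av}_\mu\circ\mathsf{It}_B.\tag{2}$$

All these operators are linear and preserve monotonicity, $\le$ and $\lesssim$. For $\mathsf{Av}_\mu$ this uses $\mathsf E[g(x,T_\mu)\mid T_\mu\ge N]\ge\mathsf E[g(x,T_\mu)]$. They also preserve the property of being infinite at some state.

**Definition 2 (Answers).** Let $\Phi$ be such an operator and $D=(F,U)$. The symbol $\top$ is an *answer* for $\Phi$ at $D$ if $\Phi m$ is infinite at some state for some probe $m$ of $D$. A descriptor $D'=(F',U')$ is an *answer* if the following hold.

- **(A1)** Each $u'\in U'$ has a parent $u\in U$ such that every instance of $u'$ is $\lesssim\Phi m$ for some instance $m$ of $u$. Outside $F'$, the bases of $u'$ are at least those of $u$.
- **(A2)** We have $F\subseteq F'$. For $x_i\in F'$, every $\lambda^{x_i}$ is $\lesssim\Phi m$ for some probe $m$ of $D$.
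- **(A3)** $\Phi$ maps $\mathcal H(D)$ into $\mathcal H(D')$.

The comparison of bases and the inclusion $F\subseteq F'$ refer to the variables present on both sides.

Three facts follow directly from the definitions. If $D$ describes $f$, an answer for $\Phi$ at $D$ describes $\Phi f$. Answers compose, with $\top$ propagating. Finally, the union of answers for $\mathsf{wp}[C_1]$ and $\mathsf{wp}[C_2]$ is an answer for their probabilistic choice, where a union with $\top$ is $\top$.

**Lemma 3 (Substitution and averaging).** *Answers for $\mathsf{Sub}_{y,e}$ and for $\mathsf{Av}_\mu$ are computable.*

*Proof.* For $\mathsf{Sub}_{y,e}$, we change the frozen set as follows. If $y$ is frozen, replace it by the variables of $e$. If some shape has a base greater than $1$ on $y$, also freeze the variables of all monomials of $e$ of degree at least $2$.

In a shape with factor $y^ks^y$, replace $s^y$ by $s^{\ell}$, where $\ell$ is the homogeneous linear part of $e$. If $k$ is finite, replace $y^k$ by $v^k$, producing one shape for each monomial $v$ of $e$. If $k=\omega$, give degree $\omega$ to every variable of $e$.

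On positive states, $e$ is at least each of its monomials and each of its variables. This gives (A1), and (A2) for frozen $y$. If $v$ has degree at least $2$ and contains $x_i$, then $s^v\ge s^{Nx_i}$ on states with all coordinates at least $N$. This gives the rest of (A2). For (A3), bounding $F'$ bounds $F$ in the substituted state and bounds the nonlinear part of each exponent. Moreover, $e^k\le c\sum_vv^k$.

For $\mathsf{Av}_\mu$, return $\top$ if $T$ is frozen, or if some shape has a factor $\lambda^TT^d$ with an instance of infinite expectation. Otherwise delete the $T$-factors. Lemma 1 makes this test effective and shows that the result is an answer. ∎

**Theorem 1 (Computability of answers).** *Given a normal program $C$ and a descriptor $D$, one can compute an answer for $\mathsf{wp}[C]$ at $D$.*

*Proof.* We use induction on $C$, for all $D$ at once. For $\mathtt{skip}$, return $D$. An update is $\mathsf{Sub}_{x_i,x_i+e}$. Sequencing and choice were treated above. Loops follow from (2), Lemma 3 and Theorem 2 below. ∎

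## 4 Growth of Loops

This section proves the remaining step.

**Theorem 2 (Iteration).** *If answers for $\mathsf{wp}[B]$ are computable at every descriptor, then so are answers for $\mathsf{It}_B$.*

Fix $B$ and write $W=\mathsf{wp}[B]$. For each update of $x_i$ in $B$ and each monomial $v$ of its load, we have a *rule* $x_i\Rightarrow v$. The *flow graph* has an edge $i\to j$ if $x_j$ occurs in a rule for $x_i$. The rule $x_i\Rightarrow v$ is *cyclic* if $v$ contains some $x_j$ with $j\to^*i$.

We regard $k\in\mathbb N^n$ as a multiset of tokens. A *step* deletes a token or rewrites one token by a rule. Let $K(k)$ be the set of vectors reachable from $k$ in zero or more steps. Lemma 2 gives $W(x_ih)\ge h\,Wx_i\ge c\,hv$ for each rule $x_i\Rightarrow v$. Hence for every $\kappa\in K(k)$ there are $r$ and $c>0$ such that

$$W^r(x^kg)\ge c\,x^\kappa g\qquad\text{for all monotone }g.\tag{3}$$

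For shapes, we write $u\rightsquigarrow u'$ if every instance of $u'$ is $\lesssim W^rm$ for some $r$ and some instance $m$ of $u$. This relation is transitive.

**Definition 3 (Wild and tame).** The body $B$ is *wild* at $(F,U)$ if one of the following holds.

- **(W1)** $B$ updates a frozen variable.
- **(W2)** Some shape has $s_i>1$, and $B$ has an update of $x_i$ with non-constant load.
- **(W3)** Some shape has $k_i\ne0$, and a variable reachable from $i$ has a cyclic rule of degree at least $2$.
- **(W4)** Some shape has $k_i=\omega$, and a cycle is reachable from $i$.

Otherwise $B$ is *tame* at $(F,U)$.

### 4.1 Tame Loops

Put $b_\kappa(x)=\prod_i\binom{x_i}{\kappa_i}$. Then $b_\kappa\le x^\kappa\lesssim b_\kappa$. The following two lemmas are proved in the appendix.

**Lemma 4 (Matrix of a tame body).** *Let $x^ks^x$ be a shape without $\omega$ for which (W2) and (W3) fail. Then $K(k)$ is finite.*

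*Suppose also that $W(x^\kappa s^x)$ is finite for all $\kappa\in K(k)$. Then $W$ maps each $b_\kappa s^x$ into the span of the $b_{\kappa'}s^x$ with $\kappa'\in K(\kappa)$. The resulting matrix $M$ has computable real algebraic entries, and $M-I$ is non-negative.*

Thus $M$ is block triangular, with one diagonal block for each class of mutually reachable vectors. Let $\lambda(\kappa)$ be the spectral radius of the block containing $\kappa$. We write $\kappa+a$ for $\kappa$ with one more token $x_a$.

**Lemma 5 (Acyclic tokens).** *In the setting of Lemma 4, suppose that $\kappa+a\in K(k)$ and that no cycle is reachable from $a$. Then $\lambda(\kappa+a)=\lambda(\kappa)$.*

We also use a standard fact on powers of non-negative matrices (see [11]). Each entry of $M^t$ is identically zero or

$$\Theta(\lambda^tt^d)\qquad(t\to\infty).\tag{4}$$

To obtain $\lambda$ and $d$, consider the chains of strongly connected components of $M$ that join the two indices. Then $\lambda$ is the largest spectral radius that occurs, and $d+1$ is the largest number of components of radius $\lambda$ in one chain. Indeed, $M\ge I$ makes each component primitive, so a chain contributes a convolution of geometric sequences, up to constant factors.

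*Proof of Theorem 2 for tame $B$.* We keep $F$ unchanged. Since $B$ does not update $F$, a bound that holds when $F$ is bounded can be propagated through any number of iterations. So it suffices to treat each $u\in U$ separately and take the union of the results.

Write $u=x^ks^x\prod_{i\in\Omega}x_i^\omega$ with $k\in\mathbb N^n$ and $k_i=0$ on $\Omega$. Let $\Omega'$ be the set of indices reachable from $\Omega$. For $\kappa\in K(k)$, let $u_\kappa$ be $x^\kappa s^x$ with the degrees on $\Omega'$ set to $\omega$. By (3), $u\rightsquigarrow u_\kappa$.

*Finiteness.* Compute an answer for $W$ at $(\emptyset,\{u_\kappa:\kappa\in K(k)\})$. If it is $\top$, return $\top$. Otherwise $W$ is finite on all instances of the $u_\kappa$. Tokens in $\Omega'$ produce only tokens in $\Omega'$, so Lemma 4 now applies to every instance of $u$.

*Case 1: $B$ updates no variable of $\Omega$.* The monomial $x^k$ is a non-negative combination of the $b_\kappa$. By (4), we can therefore compute finitely many shapes $\lambda^TT^dx^\kappa s^x$ whose sum bounds $\mathsf{It}_B(x^ks^x)$ from above up to a constant, and each of which is $\lesssim\mathsf{It}_B(x^ks^x)$. Multiplication by a variable of $\Omega$ commutes with $W$. We return these shapes with degree $\omega$ restored on $\Omega$.

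*Case 2: $B$ updates $x_a$ for some $a\in\Omega$.* We return the shapes

$$\lambda(\kappa)^T\,T^\omega\,u_{\kappa'}\qquad\text{for }\kappa\in K(k)\text{ and }\kappa'\in K(\kappa).$$

To prove (A3), let $x^{k_1}s^x$ be an instance of $u$. By (4), its image under $\mathsf{It}_B$ is at most a constant times a finite sum of terms

$$\lambda(\kappa_1)^TT^dx^{\kappa_1'}s^x,\qquad \kappa_1\in K(k_1),\quad\kappa_1'\in K(\kappa_1).$$

Delete all tokens in $\Omega'$ from $\kappa_1$ and $\kappa_1'$. This gives $\kappa\in K(k)$ and $\kappa'\in K(\kappa)$. Since (W4) fails, Lemma 5 yields $\lambda(\kappa_1)=\lambda(\kappa)$. So each term is bounded by an instance of a returned shape.

To prove (A1), fix $\kappa$ and $\kappa'$ and put $f=x^\kappa s^x$. Take a non-negative eigenvector of the block of $\kappa$ for the eigenvalue $\lambda(\kappa)$, and let $\varphi$ be the function it represents. Then $W^t\varphi\ge\lambda(\kappa)^t\varphi$. By (3), there is $r$ with $\varphi\lesssim W^rf$ and $x^{\kappa'}s^x\lesssim W^r\varphi$. Hence

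$$\lambda(\kappa)^Tx^{\kappa'}s^x\lesssim\mathsf{It}_Bf.\tag{5}$$

It remains to gain an arbitrary power of $T$. If a run takes $x$ to $X\ge x$, then for monotone $h$ and $\ell\ge1$,

$$h(X)X_a^\ell\ \ge\ x_a^\ell\,h(X)+(X_a-x_a)\,x_a^{\ell-1}h(x).$$

Taking expectations and using Lemma 2(2) gives $W(hx_a^\ell)\ge x_a^\ell\,Wh+c\,x_a^{\ell-1}h$. Induction on $t$ with Pascal's rule then gives

$$W^t(hx_a^\ell)\ge c^\ell\binom t\ell W^{t-\ell}h\qquad(t\ge\ell).\tag{6}$$

Let $w=\prod_{i\in\Omega'}x_i$. By (3), $w^\ell x_a^\ell f\lesssim W^rm$ for some $r$ and some instance $m$ of $u$. Lemma 2(1), (6) and (5) now yield

$$w^\ell\,T^\ell\lambda(\kappa)^Tx^{\kappa'}s^x\lesssim\mathsf{It}_Bm.$$

As $\ell$ is arbitrary, (A1) holds. ∎

### 4.2 Wild Loops

In a wild loop, the number of iterations must be frozen.

**Lemma 6 (Wild growth).** *If $B$ is wild at $D$, then for every $\lambda$ there is a probe $m$ of $D$ with $\lambda^T\lesssim\mathsf{It}_Bm$.*

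*Proof.* Suppose (W1) or (W2) holds, and let $\ell$ be the load of the update of $x_i$ in question. For $s>1$, Jensen's inequality and Lemma 2(2) give $W^T(s^{x_i})\ge s^{cT\ell}$. Under (W1) we may take $s$ arbitrarily large. Under (W2) we take $s=s_i$, and $\ell\ge N$ when all coordinates are at least $N$.

Suppose (W3) holds, and let $x_a$ have the cyclic rule. Then (3) gives $W^rx_a\ge c\,x_av$ for a non-constant monomial $v$. When all coordinates are at least $N$, every $r$ iterations thus multiply the lower bound by $cN$. Again by (3), $W^{r'}x_i\ge c'x_a$. Choose $N$ large.

Suppose (W4) holds, and let $a$ lie on the cycle. Lemma 2(2) and (3) give $W^rx_a\ge(1+c)x_a$. So $\gamma^T\lesssim\mathsf{It}_Bx_i$ for some $\gamma>1$. By Jensen's inequality, $\gamma^{jT}\lesssim\mathsf{It}_Bx_i^j$ for all $j$.

In each case, the function to which $W^T$ is applied is bounded by a probe. ∎

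*Proof of Theorem 2 for wild $B$.* We maintain a set $F^*$, initially $F$, and build a forest of shapes. Factors in variables of $F^*$ are always deleted from the shapes. Whenever $F^*$ grows, we restart the forest. The roots are the shapes of $U$.

To expand a node $u$, compute an answer for $W$ at $(F^*,\{u\})$. If it is $\top$, return $\top$. If it freezes new variables, add them to $F^*$. Otherwise each shape $u'$ of the answer becomes a child of $u$. We *accelerate* $u'$ by applying the following two operations as long as they change something. They apply to any ancestor $a$ whose degrees and bases are all at most those of $u'$.

- If a base of $u'$ exceeds that of $a$, add its variable to $F^*$.
- If a finite degree of $u'$ exceeds that of $a$, set it to $\omega$.

A node equal to one of its ancestors is not expanded. When the forest is complete, let $U^*$ be its set of nodes and return $(F^*\cup\{T\},U^*)$.

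*Termination.* There are at most $n$ restarts. Between restarts, bases do not decrease along a branch, by (A1). By Dickson's lemma, an infinite branch would contain an infinite componentwise increasing sequence of distinct nodes. After acceleration, each node of this sequence has more $\omega$'s than its predecessor, which is impossible. By König's lemma the forest is finite.

*Lower bounds.* We maintain two invariants. First, $a\rightsquigarrow u'$ whenever $a$ is an ancestor of $u'$. Second, for $x_i\in F^*$, every $\lambda^{x_i}$ is $\lesssim W^rm$ for some $r$ and some probe $m$ of $(F,U)$. Expansion preserves both by (A1) and (A2).

Consider an acceleration with $a=x^ks^x$ and $u'=x^{k'}s'^{\,x}$. Put

$$d=\prod_{i:\,k_i'<\omega}x_i^{k_i'-k_i}\cdot\prod_i(s_i'/s_i)^{x_i}.$$

This function is monotone. Each instance $m'$ of $u'$ satisfies $m'\lesssim W^rm$ for some instance $m$ of $a$. Lemma 2(1) gives

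$$m'd^{\ell+1}\lesssim W^r(m\,d^{\ell+1}),$$

and $md$ is an instance of $u'$. Thus $u'd^\ell\rightsquigarrow u'd^{\ell+1}$ for every $\ell$, and so $u'\rightsquigarrow u'd^\ell$. This justifies both operations.

The invariants justify every return of $\top$. They also give (A1), with the root as parent, and (A2) for $F^*$. Lemma 6 gives (A2) for $T$.

*Upper bound.* Let $\mathcal H^*=\mathcal H(F^*,U^*)$, which contains $\mathcal H(F,U)$. Every $f\in\mathcal H^*$ is bounded by a sum of functions $f_u\in\mathcal H(F^*,\{u\})$, one for each $u\in U^*$. To see this, choose the constants $c(b)$ and $j(b)$ of Definition 1 to be non-decreasing, and put $f_u=c(b)\,u^{(j(b))}$ with $b$ the largest frozen coordinate.

Every shape obtained by expanding a node is dominated by a node, once the factors in $F^*$ are deleted. So (A3) for $W$ shows that $W\mathcal H^*\subseteq\mathcal H^*$. For $T\le b$ we have $\mathsf{It}_Bf\le W^bf\in\mathcal H^*$, which proves (A3) for $\mathsf{It}_B$. ∎

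## 5 Deciding Positive Almost-Sure Termination

We now return to arbitrary accumulating programs and allow states with zeros. A partial assignment $\alpha$ fixes the initial values of some variables, which we call *known*. The other variables are the *inputs*.

**Theorem 3 (Classification of expected run-times).** *Given an accumulating program $C$ and a partial assignment $\alpha$, let $\mathrm{rt}(x)$ be the value of $\mathsf{ert}[C](\mathbf 0)$ on inputs $x$. Exactly one of the following holds, and one can decide which.*

1. *$\mathrm{rt}$ is infinite on some input.*
2. *$\mathrm{rt}$ is finite everywhere, and*
$$\mathrm{rt}(x)=\Theta\Big(\sum_{(k,s)\in U}\ \prod_ix_i^{k_i}s_i^{x_i}\Big)$$
*whenever all inputs are sufficiently large. The finite set $U$ of natural degrees and algebraic bases is computable.*
3. *$\mathrm{rt}$ is finite everywhere, and $\mathrm{rt}(N,\dots,N)$ grows faster than every exponential in $N$.*

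*In particular, PAST on a given input, PAST on all inputs, and expected polynomial time are decidable.*

*Proof.* For a list $P$ of commands and a partial assignment $\alpha$, we compute $\top$ or a descriptor that describes $\mathsf{wp}[P]\,\mathit{clk}$ as a function of the inputs. The variable $\mathit{clk}$ is always an input. The empty list has descriptor $(\emptyset,\{\mathit{clk}\})$. Otherwise we recurse on the first command. Write $e_\alpha$ for $e$ with the known values substituted.

*Commands that need no iteration.* A $\mathtt{skip}$ is dropped, a sequence is flattened, and a choice gives the union of two results. A $\mathtt{for}$-loop with constant $e_\alpha$ is unrolled. An update $y\mathrel{+}=e$ is treated as follows.

- If $y$ is an input, analyze the rest and substitute $y+e_\alpha$ for $y$.
- If $y$ is known and $e_\alpha$ is constant, update $\alpha$.
- Otherwise, analyze the rest with $y$ as an input and substitute $\alpha(y)+e_\alpha$ for $y$.

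*The remaining loops.* Consider a walk, or a $\mathtt{for}$-loop with non-constant $e_\alpha$, and let $B$ be its body. Let $Y$ be the least set of known variables with the following property: $y\in Y$ whenever $B$ has an update of $y$ whose load remains non-zero after substituting the known values outside $Y$.

Known variables outside $Y$ never change in the loop. Substitute their values in $B$, unroll constant bounds and delete zero updates, obtaining $B'$. Suppose the inputs are positive. By induction on the order in which variables enter $Y$, each variable of $Y$ can be increased again and again with positive probability, unless the run diverges first. So if the loop itself or a walk in $B'$ has positive mean, we may return $\top$.

Otherwise $B'$ is normal. Analyze the rest of the list with the variables of $Y$ as additional inputs, and apply Theorems 1 and 2 to $B'$. The result describes a function $g(x,y,T)$, where $y$ is the tuple of variables in $Y$. We need to describe $g(x,\alpha(Y),T)$.

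For every $N$ there are $r$ and $c>0$ such that, with probability at least $c$, all variables of $Y$ are at least $N$ after $r$ iterations. By Lemma 2(1), the same $r$ and $c$ work for all positive $x$. Hence for $T\ge r$,

$$c\,g(x,(N,\dots,N),T-r)\ \le\ g(x,\alpha(Y),T)\ \le\ g(x,\alpha(Y)+1,T).$$

So we keep $\top$, and from a descriptor we simply delete the variables of $Y$. Finally we apply $\mathsf{Sub}_{T,e_\alpha}$ or $\mathsf{Av}_\mu$.

The recursion terminates, because the first command is always removed or replaced by smaller commands.

*Reading off the result.* The descriptors of the lists satisfy the following invariant: *if a shape contains $\omega$, then some variable is frozen.* Indeed, $\omega$ is first introduced by a wild loop, which freezes $T$. Substitution replaces a frozen variable by at least one other variable, and averaging over a frozen $T$ gives $\top$. If a frozen variable of $Y$ is deleted, then $B'$ was wild, since it updates all of $Y$, so $T$ is frozen.

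Apply the procedure to $\hat C$. By (1), the result describes $\mathit{clk}+\mathrm{rt}(x)$. The result $\top$ gives case 1. Otherwise $\mathrm{rt}$ is finite on positive inputs, and hence everywhere by monotonicity.

If $F=\emptyset$, no shape contains $\omega$. Fixing $\mathit{clk}$ to a large constant and using $\mathrm{rt}\ge1$ gives case 2. If $F\ne\emptyset$, then $\lambda^N\lesssim N+\mathrm{rt}(N,\dots,N)$ for every $\lambda$, which gives case 3. The run-time is polynomially bounded exactly when case 2 holds with all bases equal to $1$. ∎

*Remark.* Starting from the shape $\mathit{clk}^j$, the same procedure decides whether the $j$-th moment of the run-time is finite.

## 6 Limits of Decidability

The language of [14] also has overwriting assignments, demonic choice and tests on the data. Each of these features alone makes PAST undecidable.

### 6.1 Resets

A reset $x:=0$ inside a $\mathtt{for}$-loop simulates a zero test. We therefore allow resets only outside $\mathtt{for}$-loops. The expected run-time is then still monotone in the input.

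**Theorem 4 (Resets).** *For accumulating programs with resets outside $\mathtt{for}$-loops, PAST on a given input is $\Sigma^0_2$-complete.*

*Proof.* Membership holds for all programs [13]. We reduce from the $\Sigma^0_2$-complete problem of whether a counter machine halts on only finitely many inputs [18, 21].

*Encoding the machine.* Convert it into a nondeterministic machine with integer counters, whose instructions are increments, decrements and assertions $c=0$. It first guesses the input by repeated increments. A zero branch asserts $c=0$. A decrementing branch uses an auxiliary counter $d=0$ and executes

$$c{-}{-};\quad(c{-}{-};\,d{+}{+})^*;\quad\mathtt{assert}\ c=0;\quad(d{-}{-};\,c{+}{+})^*;\quad\mathtt{assert}\ d=0.$$

This has one successful execution if $c\ge1$ and none if $c=0$. So successful complete runs correspond bijectively to halting inputs.

Let $\Sigma$ be the set of transitions. For $w\in\Sigma^+$, let $\gamma(w)\in\mathbb N$ be the sum of the squared values of the asserted counters along $w$, plus $1$ if $w$ is not a path from the start to the halting location. The zeros of $\gamma$ are exactly the successful runs.

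Put $\theta=1/(2|\Sigma|)$. Consider the vector that consists of the constant $1$, the counters, their squares, the running sum, $\theta^{|w|}$, and the indicators that $w$ is a path from the start to each location. Each letter updates this vector linearly. After a change of basis, we thus have rational matrices $A_a$ and a rational vector $\eta$ with

$$\gamma(w)+\theta^{|w|}=e_1^\top A_{w_1}\cdots A_{w_{|w|}}\,\eta.$$

*One particle.* Choose a rational $\delta\in(0,1]$ such that the absolute row sums of all $\delta A_a$ and all numbers $\delta|\eta_i|$ are at most $1$. A particle starts in state $(1,+)$. On letter $a$, it moves from $(i,\varepsilon)$ to $(j,\varepsilon\operatorname{sgn}A_a(i,j))$ with probability $\delta|A_a(i,j)|$. With the remaining probability it moves to an absorbing sink.

At the end, the particle accepts with probability $(1-\varepsilon\delta\eta_i)/2$ in state $(i,\varepsilon)$, and with probability $1/2$ in the sink. Its acceptance probability $\pi(w)$ satisfies

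$$1-2\pi(w)=\delta^{|w|+1}\big(\gamma(w)+\theta^{|w|}\big).$$

*The program.* Use variables $x_q,y_q$ for each particle state $q$, all initially $0$, and a variable $z$, initially $1$. The program has four phases.

1. Execute $\mathtt{coin}_{2/3}\{x_{(1,+)}\mathrel{+}=1\}$.
2. In a $\mathtt{coin}_{\delta/2}$ loop, choose a letter uniformly. For each $q$, execute $\mathtt{for}\ x_q\ \{y_{q'}\mathrel{+}=1\}$, drawing the successor $q'$ afresh in each iteration. Then, for each $q$, execute $x_q:=0;\ x_q\mathrel{+}=y_q;\ y_q:=0$.
3. For each $q$, execute a loop $\mathtt{for}\ x_q$ whose body performs $z\mathrel{+}=z$ with the acceptance probability of $q$.
4. Execute $\mathtt{for}\ z\ \{\mathtt{skip}\}$.

The first three phases have finite expected run-time. Given the number $\nu$ of particles and the word $w$, the particles are independent, so $z$ has expectation $(1+\pi(w))^\nu$. Averaging over $\nu$ gives $(1+\pi(w))/(1-2\pi(w))$. The word $w$ has probability proportional to $(\delta\theta)^{|w|}$. Therefore $\mathsf E[z]$ is within constant factors of

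$$\sum_{w\in\Sigma^+}\frac{\theta^{|w|}}{\gamma(w)+\theta^{|w|}}.$$

The words with $\gamma(w)\ge1$ contribute at most $\sum_{\ell\ge1}2^{-\ell}$ in total. Each zero of $\gamma$ contributes $1$. So the program is PAST exactly when the machine halts on finitely many inputs. ∎

### 6.2 Demonic Choice and Tests

With demonic choice, $\mathsf{ert}$ is the supremum of the expected run-time over all schedulers [14, Theorem 2].

**Theorem 5 (Demonic choice).** *For accumulating programs with demonic choice, finiteness of $\mathsf{ert}$ on a given input is undecidable. This holds even with linear updates and one walk followed by one $\mathtt{for}$-loop.*

*Proof.* Take an instance of Post's correspondence problem over the digits $1$ and $2$. For a word $w$ of tiles, let $g(w)$ and $h(w)$ be the two concatenations read in base $3$. Put

$$\xi(w)=(g^2,gh,h^2,g,h,1)^\top,\qquad\eta=(-1,2,-1,0,0,1).$$

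Then $\xi(wa)=A_a\xi(w)$, where $A_a$ is upper triangular with natural entries and positive diagonal. For non-empty $w$, the number $\eta\,\xi(w)=1-(g-h)^2$ equals $1$ if $w$ is a solution and is at most $0$ otherwise.

Let $c_a=\mathbf 1^\top\xi(a)$. Choose an integer $R$ that is a multiple of every $2(1+c_a)$ and exceeds every column sum of every $A_a$. The variables are a scalar $y$, initially $1$, and a vector $v\in\mathbb N^6$, initially $0$. Write $\Phi=y+\mathbf 1^\top v$. The demon has the following moves.

| Move | First | Then |
|---|---|---|
| $\mathit{start}_a$ | $y\mathrel{+}=\big(\tfrac R{1+c_a}-1\big)\Phi$ | $v\mathrel{+}=c_av+y\,\xi(a)$ |
| $\mathit{next}_a$ | $y\mathrel{+}=(R-1)y+(R\mathbf 1^\top-\mathbf 1^\top A_a)v$ | $v\mathrel{+}=(A_a-I)v$ |
| $\mathit{idle}$ | $y\mathrel{+}=(R-1)\Phi$ | |
| $\mathit{cash}$ | $y\mathrel{+}=(R-1)\Phi+\eta v$ | |

The vector updates are executed coordinate by coordinate in increasing order. All coefficients are natural numbers. The move $\mathit{cash}$ takes $\Phi$ to $R\Phi+\eta v$, and every other move takes it to $R\Phi$. Moreover, $v$ is always a non-negative combination of vectors $\xi(w)$ with $w$ non-empty.

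Take $k$ large, put $c=(1-1/R)/(k-1)^2$, and define $\mu(-1)=k^2c$, $\mu(1)=c$ and $\mu(0)=1-(k^2+1)c$. This distribution has negative mean. The infimum in Lemma 1 is attained at $z=k$, and $R_\mu=R$. The program is

$$\mathtt{walk}_\mu\{\text{demonic choice of a move}\};\quad\mathtt{for}\ \Phi\ \{\mathtt{skip}\}.$$

If there is no solution, then $\eta v\le0$ always holds. So $\Phi\le R^t$ after $t$ moves, and the expected run-time is finite by Lemma 1.

Now let $w$ be a solution. The demon repeats the following round: $\mathit{start}_{w_1}$, the $\mathit{next}$ moves for the rest of $w$, $\mathit{cash}$, and $L$ idle moves. Let $\Phi_0$ be the value of $\Phi$ at the beginning of a round. At that moment $\mathbf 1^\top v\le R^{-L}\Phi_0$. The start move adds at least $\Phi_0\,\xi(w_1)$ to $v$. So when $\mathit{cash}$ is played,

$$\eta v\ge\Phi_0-2R^{|w|-L}\Phi_0\ge\Phi_0/2$$

for large $L$. Hence $\Phi$ grows at an exponential rate strictly above $R$, and the expected run-time is infinite by Lemma 1. ∎

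The same encoding handles tests. A coin loop can choose random tiles and accumulate $g$ and $h$. If the program then runs a fair walk when $g=h$, it is PAST exactly when there is no solution.

## 7 Case Studies

In these examples we omit shapes that come from the clock and are dominated by others.

**The opening example.** The loop $\mathtt{for}\ x\ \{\mathtt{skip}\}$ has the shape $x$. The body $x\mathrel{+}=x$ is tame at this shape, and iterating it gives $2^Tx$. Since $R_\mu=1/q$ for $\mathtt{coin}_q$, the program

$$\mathtt{coin}_q\{x\mathrel{+}=x\};\ \mathtt{for}\ x\ \{\mathtt{skip}\}$$

is PAST exactly when $q<1/2$.

**A critical walk.** Let $\mu(-1)=9/10$ and $\mu(1)=1/10$, so that $R_\mu=5/3$. In

$$\mathtt{walk}_\mu\big\{\{x\mathrel{+}=x\}\,[2/3]\,\{\mathtt{skip}\}\big\};\ \mathtt{for}\ x\ \{\mathtt{skip}\},$$

iteration gives the shape $(5/3)^Tx$. This time equality lies on the finite side, and the expected run-time is $\Theta(x)$. Now add $y\mathrel{+}=1$ to the body and change the final bound to $xy$. The shape $(5/3)^TTx$ appears, and the expected run-time is infinite.

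**Exponential moments.** Consider

$$P\colon\quad\mathtt{for}\ y\ \big\{\{x\mathrel{+}=w\}\,[1/3]\,\{\mathtt{skip}\};\ w\mathrel{+}=x\big\};\ \mathtt{for}\ x\ \{\mathtt{skip}\}.$$

The block for $x$ and $w$ has trace $7/3$ and determinant $1$. So $P$ has expected run-time $\Theta((x+w)\lambda^y)$ with $\lambda=(7+\sqrt{13})/6$.

The program $\mathtt{for}\ m\ \{\mathtt{coin}_q\{y\mathrel{+}=1\}\};\,P$ is PAST exactly when $q\lambda<1$. Its expected run-time is then

$$\Theta\Big((x+w)\,\lambda^y\Big(\frac{(1-q)\lambda}{1-q\lambda}\Big)^m\Big).$$

**All moments.** In the program

$$Q\colon\quad\mathtt{for}\ z\ \{x\mathrel{+}=xy\};\ \mathtt{for}\ x\ \{\mathtt{skip}\},$$

the first body is wild. The algorithm freezes $z$ and finds the shape $xy^\omega$. So $\mathtt{coin}_q\{y\mathrel{+}=1\};Q$ is PAST on all inputs for every $q$. In contrast, $\mathtt{coin}_q\{y\mathrel{+}=y\};Q$ is PAST on all inputs for no $q>0$, by (W4).

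## 8 Conclusion

PAST does not compose, but for accumulating programs it has a computable refinement that does. A descriptor records exactly which moments a continuation needs, and it can be propagated through arbitrarily nested loops. This yields a decision procedure and tight asymptotic bounds. Resets, demonic choice and tests each make the problem undecidable.

We leave open the complexity of the decidable case, and whether the procedure extends to walks whose steps are correlated with their bodies.

## References

1. Avanzini, M., Moser, G., Schaper, M.: A modular cost analysis for probabilistic programs. Proc. ACM Program. Lang. 4 (OOPSLA) (2020)
2. Bartocci, E., Kovács, L., Stankovič, M.: Automatic generation of moment-based invariants for Prob-solvable loops. ATVA (2019)
3. Ben-Amram, A.M.: On decidable growth-rate properties of imperative programs. arXiv:1005.0518 (2010)
4. Ben-Amram, A.M., Hamilton, G.: Tight polynomial worst-case bounds for loop programs. Log. Methods Comput. Sci. 16(2) (2020)
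5. Ben-Amram, A.M., Jones, N.D., Kristiansen, L.: Linear, polynomial or exponential? Complexity inference in polynomial time. CiE (2008)
6. Blondel, V.D., Canterini, V.: Undecidable problems for probabilistic automata of fixed dimension. Theory Comput. Syst. 36 (2003)
7. Blondel, V.D., Tsitsiklis, J.N.: The boundedness of all products of a pair of matrices is undecidable. Systems Control Lett. 41 (2000)
8. Boreale, M., Collodi, L., Pompa Di Gregorio, A.: On the algebraic analysis of runtime distribution of probabilistic programs. arXiv:2607.01856 (2026)
9. Brázdil, T., Kiefer, S., Kučera, A.: Efficient analysis of probabilistic programs with an unbounded counter. J. ACM 61(6) (2014)
10. Esparza, J., Kučera, A., Mayr, R.: Quantitative analysis of probabilistic pushdown automata: expectations and variances. LICS (2005)
11. Friedland, S., Schneider, H.: The growth of powers of a nonnegative matrix. SIAM J. Algebraic Discrete Methods 1 (1980)
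12. Giesl, J., Giesl, P., Hark, M.: Computing expected runtimes for constant probability programs. CADE (2019)
13. Kaminski, B.L., Katoen, J.-P.: On the hardness of almost-sure termination. MFCS (2015)
14. Kaminski, B.L., Katoen, J.-P., Matheja, C., Olmedo, F.: Weakest precondition reasoning for expected run-times of probabilistic programs. ESOP (2016)
15. Karp, R.M., Miller, R.E.: Parallel program schemata. J. Comput. Syst. Sci. 3 (1969)
16. Kristiansen, L., Niggl, K.-H.: On the computational complexity of imperative programming languages. Theor. Comput. Sci. 318 (2004)
17. Meyer, É., Giesl, J.: Deciding termination of simple randomized loops. arXiv:2506.18541 (2025)
18. Minsky, M.: Computation: Finite and Infinite Machines. Prentice-Hall (1967)
19. Moosbrugger, M., Stankovič, M., Bartocci, E., Kovács, L.: This is the moment for probabilistic loops. Proc. ACM Program. Lang. 6 (OOPSLA) (2022)
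20. Ngo, V.C., Carbonneaux, Q., Hoffmann, J.: Bounded expectations: resource analysis for probabilistic programs. PLDI (2018)
21. Soare, R.I.: Recursively Enumerable Sets and Degrees. Springer (1987)
22. Turakainen, P.: Generalized automata and stochastic languages. Proc. Amer. Math. Soc. 21 (1969)
23. Winkler, L., Kovács, L.: Positive almost-sure termination of polynomial random walks. arXiv:2504.19575 (2025)

## A Omitted Proofs

### A.1 Proof of Lemma 4

**Finiteness.** Consider the variables reachable from the tokens of $k$. Since (W3) fails, each of their cyclic rules has the form $x_i\Rightarrow x_j$ with $i$ and $j$ in the same strongly connected component.

We assign positive integer *weights* to these variables, processing the components bottom-up. The weight of a monomial is the sum of the weights of its tokens. All variables of a component receive the same weight, chosen larger than the weight of the right-hand side of each of their non-cyclic rules.

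A cyclic rule then preserves the weight, and its application can be undone by further cyclic rules. Every other step decreases the weight. Hence $K(k)$ is finite.

**Two facts on the binomial basis.** Call a polynomial *positive* if its coefficients in the basis $(b_\kappa)$ are non-negative. We use that products of positive polynomials are positive, and that $\binom ej$ is positive when $e$ has natural coefficients.

Both follow by counting. Take disjoint sets $X_i$ of sizes $x_i$. Then $b_\kappa b_{\kappa'}$ counts pairs of tuples of subsets, and $\binom ej$ counts the $j$-subsets of a disjoint union of products of the $X_i$. Group the counted objects by the elements of the $X_i$ that occur in them. The size of a group depends only on how many elements of each $X_i$ occur.

**Invariance.** Call $L\subseteq K(k)$ *closed* if it is closed under steps. Let $V_L$ be the span of the $x^\kappa s^x$ with $\kappa\in L$. It is also the span of the corresponding $b_\kappa s^x$. For a non-zero polynomial $h$ with natural coefficients, put

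$$L{:}h=\{\kappa:\ x^\kappa v\text{ has its exponent vector in }L\text{ for every monomial }v\text{ of }h\}.$$

This set is closed and contained in $L$. Also $(L{:}h){:}h'=L{:}(hh')$.

We prove the following claim by induction on the subcommand $C$ of $B$, for all closed $L$ at once.

*If $C$ has multiplier $h$ in $B$, then $\mathsf{wp}[C]-I$ maps $V_L$ into $V_{L:h}$. Its matrix in the binomial basis is non-negative, algebraic and computable.*

The case of $\mathtt{skip}$ is trivial.

*Update $x_i\mathrel{+}=e$.* If $s_i>1$, the failure of (W2) gives $h=1$ and $e$ constant. The update then shifts $x_i$ and multiplies by $s_i^e\ge1$, so it preserves $V_L$.

If $s_i=1$, each monomial of $x^\kappa[x_i/x_i+e]-x^\kappa$ arises by replacing at least one token $x_i$ by a monomial of $e$. Its product with any monomial of $h$ is obtained from $\kappa$ by rules and deletions. So it lies in $L{:}h$.

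In both cases, non-negativity follows from

$$\binom{x_i+e}{r}=\sum_j\binom{x_i}{r-j}\binom ej,$$

whose term $j=0$ supplies the identity.

*Sequence and choice.* Use $A_1A_2-I=(A_1-I)A_2+(A_2-I)$, and convex combinations.

*The loop $\mathtt{for}\ e\ \{B'\}$.* Put $N=\mathsf{wp}[B']-I$. By induction, $N^j$ maps $V_L$ into $V_{L:(he)^j}$. This space is zero for large $j$, because $L$ is finite and $e$ is non-constant. We have

$$\mathsf{wp}[C]f-f=\sum_{j\ge1}\binom ej N^jf.$$

Every monomial of $\binom ej$ divides a monomial of $e^j$. So the $j$-th term lies in $V_{L:h^j}\subseteq V_{L:h}$. Non-negativity follows from the two facts above.

*The loop $\mathtt{walk}_\mu\{B'\}$.* Let $A$ be the matrix of $\mathsf{wp}[B']$ on $V_L$. Each $A^t-I$ is non-negative and maps $V_L$ into $V_{L:h}$. By Lemma 2(3), $\mathsf{wp}[C]$ is finite on the basis functions. So the non-negative series

$$G=\sum_t\Pr(T_\mu=t)A^t$$

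converges entrywise, and $G-I$ is non-negative and maps $V_L$ into $V_{L:h}$.

After a first step $d$, the remaining number of iterations is a sum of $d+1$ independent copies of $T_\mu$. Consequently $G$ is the least non-negative solution of

$$G=\sum_d\mu(d)\,A\,G^{d+1}.$$

Indeed, iterating this equation from $0$ sums over the decomposition trees of increasing height. The least solution is first-order definable over the real algebraic numbers. Its entries are therefore algebraic and computable by Tarski's decision procedure.

Taking $C=B$ and $L=K(\kappa)$ proves the lemma. ∎

### A.2 Proof of Lemma 5

We use the weights of Appendix A.1. No cyclic rule consumes or produces the token $x_a$. So the class of $\kappa+a$ is obtained by adding $x_a$ to each member of the class of $\kappa$.

Let $y$ be a fresh variable. Obtain $B^+$ from $B$ by inserting $y\mathrel{+}=e$ before each update $x_a\mathrel{+}=e$. Then $x_a$ and $y$ increase by the same amount in every run. For $f=x^{\kappa'}s^x$ with $\kappa'\in K(\kappa)$, this gives

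$$W(x_af)=(x_a-y)\,Wf+\mathsf{wp}[B^+](yf).\tag{7}$$

In particular, the last term is finite. So Lemma 4 applies to $B^+$ and $yf$, and both sides of (7) are polynomials times $s^x$. We may therefore set $y=0$.

The monomials of the last term that survive are those in which the token $y$ has been deleted or rewritten. The rules of $y$ are the rules of $x_a$, and these are non-cyclic. So every surviving monomial has smaller weight than $x_ax^{\kappa'}$. Hence

$$W(x_af)=x_a\,Wf+\text{terms of smaller weight}.$$

In the monomial basis, the diagonal blocks of $\kappa+a$ and $\kappa$ are thus equal. Since $b_\kappa$ equals $x^\kappa/\prod_i\kappa_i!$ plus terms of smaller weight, the blocks in the binomial basis are similar to those in the monomial basis. They therefore have the same spectral radius. ∎
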